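\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\Wg}{{\rm Wg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}

\begin{document}

\title{Expansion of unitary and orthogonal group integrals in maps and factorizations, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novaes expanded the Weingarten functions of $\U(N)$ and $\O(N+1)$ as signed sums over maps, and over factorizations of permutations. We give a short proof of these expansions, and of their convergence, using only the invariance of Haar measure and Wick's rule. The two sides obey the same integration by parts formula, and this formula determines them. All cancellations among maps are accounted for by one telescoping sum.
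\end{abstract}

\section{Introduction}

\subsection{Background}

Haar averages of polynomials over the unitary and orthogonal groups are built from Weingarten functions \cite{weing,samuel,collins,ColSni}. For a permutation $\pi\in S_n$ of cycletype $\alpha\vdash n$, consider the monomial
\be G_\pi(A)=\prod_{k=1}^n A_{k,k}\,\bar A_{\pi(k),k}.\ee
The functions in question are
\be \Wg^U_N(\alpha)=\int_{\U(N)}G_\pi,\qquad \Wg^O_{N+1}(\alpha)=\int_{\O(N+1)}G_\pi,\ee
with Haar measure normalized to one. For real matrices the bar has no effect, and $\alpha$ is then the cosettype of the matching of equal column indices relative to the matching of equal row indices.

Novaes \cite{novaes} found $1/N$ expansions of these functions in terms of maps and of factorizations, stated below as Theorems 1--4. His derivation starts from the probability density of an $M_1\times M_2$ corner of a Haar matrix, and treats it as a perturbed Gaussian. The two normalization constants are computed by singular value decomposition and Selberg's integral, the domain of integration is extended, the integrand is expanded formally, and $M_1,M_2$ are sent to zero.

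We keep his way of generating the maps: a formal Gaussian average $\langle\,\cdot\,\rangle_0$ in dimension zero, which is just Wick's rule read backwards. The substance of the theorems is that this average equals the Haar average, and for that we give a different argument. It rests on one operator,
\be\label{D} D_{ij}=\bar\partial_{ij}-\sum_{k,l}A_{il}A_{kj}\,\partial_{kl},\qquad
\partial_{kl}=\frac{\partial}{\partial A_{kl}},\quad \bar\partial_{kl}=\frac{\partial}{\partial \bar A_{kl}}.\ee
We check, in a few lines each, that
\be N\int A_{ij}F=\int D_{ij}F\qquad\text{and}\qquad N\langle A_{ij}F\rangle_0=\langle D_{ij}F\rangle_0 ,\ee
and iterating either identity gives the same series. No density or normalization constant is needed, and no prior knowledge of Weingarten functions.

The rest of this section states the results and compares them with earlier work. Section 2 fixes notation. The proof is in Section 3, and Section 4 gives the small changes required for the orthogonal group.

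\subsection{Results for the unitary group}

\subsubsection{Maps}

Write $\ell(\alpha)$ for the number of parts of $\alpha\vdash n$. Let $\mathcal{B}(\alpha,\chi)$ be the set of oriented, face-bicolored, possibly disconnected maps of Euler characteristic $\chi$ in which: i) $\ell(\alpha)$ vertices are marked, with valences $2\alpha_1,2\alpha_2,\dots$; ii) the remaining valences are even and at least $4$; iii) each face contains exactly one corner of a marked vertex, so that each color has $n$ faces. Conventions for counting maps are given in Section 2.2. The number of vertices of a map $w$ is $V(w)$.

\medskip
{\bf Theorem 1} \emph{For $\alpha\vdash n$ and $N\ge n$ we have the convergent expansion
\be\label{T1} \Wg^U_N(\alpha)=\frac{(-1)^{\ell(\alpha)}}{N^{2n+\ell(\alpha)}}\sum_\chi N^\chi\sum_{w\in\mathcal{B}(\alpha,\chi)}(-1)^{V(w)}.\ee}

\subsubsection{Factorizations}

A permutation is \emph{standard} if its cycles are successive runs of consecutive integers, of weakly decreasing lengths. From now on $\pi\in S_n$ is standard, with cycletype $\alpha$. A \emph{complement} is a standard permutation $\rho$ of $\{n+1,\dots,n+m\}$, $m\ge0$, with no fixed points. We put $\Pi=\pi\rho$, write $\ell(\cdot)$ for the number of cycles, and set $z_\rho=\prod_q q^{v_q}v_q!$ if $\rho$ has $v_q$ cycles of length $q$.

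Let $\mathcal{F}(\pi,\chi)$ consist of the factorizations $\Pi=\tau_1\tau_2$, over all complements, in which each cycle of $\tau_1$ and of $\tau_2$ meets $\{1,\dots,n\}$ exactly once and $\ell(\Pi)-n-m+\ell(\tau_1)+\ell(\tau_2)=\chi$.

\medskip
{\bf Theorem 2} \emph{For $N\ge n$,
\be\label{T2} \Wg^U_N(\alpha)=\frac{(-1)^{\ell(\pi)}}{N^{2n+\ell(\pi)}}\sum_\chi N^\chi\sum_{f\in\mathcal{F}(\pi,\chi)}\frac{(-1)^{\ell(\Pi)}}{z_\rho}.\ee}

The range $N\ge n$ covers every dimension in which the integral is defined.

\subsection{Results for the orthogonal group}

\subsubsection{Maps}

Define $\mathcal{NB}(\alpha,\chi)$ like $\mathcal{B}(\alpha,\chi)$, but allow twisted edges, so that the maps may be non-orientable.

\medskip
{\bf Theorem 3} \emph{For $\alpha\vdash n$ and $N\ge 2n$ we have the convergent expansion
\be\label{T3} \Wg^O_{N+1}(\alpha)=\frac{(-2)^{\ell(\alpha)}}{N^{2n+\ell(\alpha)}}\sum_\chi N^\chi\sum_{w\in\mathcal{NB}(\alpha,\chi)}\left(-\frac12\right)^{V(w)}.\ee}

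The condition $N\ge2n$ is implicit in \cite{novaes}, where $N\ge M_1+M_2\ge 2n$. Some such condition is needed: for $n=1$ the series is that of $1/(N+1)$, which diverges at $N=1$.

\subsubsection{Factorizations}

On the symbols $a,\widehat a$, with $1\le a\le n+m$, define the involutions
\be\label{p} p_1=\prod_a(a\;\widehat a),\qquad p_2=\prod_a(\widehat a\;\Pi(a)).\ee
Any fixed-point free involution $\theta$ gives a factorization $p_2p_1=f_2f_1$, with $f_1=\theta p_1$ and $f_2=p_2\theta$. Let $\mathcal{NF}(\alpha,\chi)$ consist of the pairs $(\Pi,\theta)$ for which each cycle of $f_1$ and of $f_2$ meets $\{1,\widehat1,\dots,n,\widehat n\}$ exactly once and
\be\label{chiO}\ell(\Pi)-n-m+\tfrac12\big(\ell(f_1)+\ell(f_2)\big)=\chi.\ee

{\bf Theorem 4} \emph{For $N\ge2n$,
\be\label{T4} \Wg^O_{N+1}(\alpha)=\frac{(-2)^{\ell(\alpha)}}{N^{2n+\ell(\alpha)}}\sum_\chi N^\chi\sum_{(\Pi,\theta)\in\mathcal{NF}(\alpha,\chi)}\frac1{z_\rho}\left(-\frac12\right)^{\ell(\Pi)}.\ee}

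{\bf Remark} In \cite{novaes}, $f_1$ is also required to be palindromic, that is, $p_1f_1^{-1}p_1=f_1$. This holds automatically. The factor $\frac12$ in (\ref{chiO}) is missing from the arXiv text of \cite{novaes}. It is needed for $\chi$ to be the Euler characteristic, since every face produces two cycles.

\subsection{Connection with physics and with earlier proofs}

With their marked vertices cut open, these maps are the diagrams of semiclassical chaotic transport \cite{muller}. The Gaussian model for them was introduced in that context \cite{novaes1,novaes2}. Its later extension to the circular ensembles \cite{novaes3} again goes through truncations and Selberg's integral.

The closest earlier argument is that of Berkolaiko and Kuipers \cite{BK1,BK2}, which offers another route to the theorems. They cancel diagrams in pairs with a recursive algorithm, which unties a sequence of vertices, contracts an edge or splits a vertex, and then ties the vertices again. The surviving diagrams are put in bijection with monotone, or palindromic monotone, factorizations. These are shown to satisfy the recursions of \cite{samuel,BB96} for the circular ensembles. To reach $\O(N+1)$ one adds an identity of Matsumoto \cite{matsu}. Our telescoping sum (\ref{tele}) was suggested by their contraction and splitting move. It allows us to do without the algorithm, the bijection and the quoted results: we never modify a map, and there are no cases to distinguish.

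The Haar half of our argument is of a known kind. Equation (\ref{haar}) is a Schwinger--Dyson equation (compare \cite{chatterjee}). On the monomials $G_\pi$ it reduces to the recursions in \cite{samuel,ColMat}, and solving these by a geometric series is the method of Collins and Matsumoto \cite{ColMat}. Integration by parts in formal matrix integrals is also standard \cite{eynard}. Our contribution is the observation that the same operator (\ref{D}) works for the sum over maps. Everything used is proved below.

\section{Basic concepts}

\subsection{Permutations and gluings}

Fix a complement $\rho$. We call the symbols $a,\widehat a$ \emph{half-edges}, the pairs of $p_1$ \emph{dashed corners}, and the pairs of $p_2$ \emph{solid corners}. Those with $a\le n$ are \emph{marked}. A \emph{gluing} is a fixed-point free involution $\theta$ of the half-edges. It is \emph{oriented} if each of its pairs contains exactly one hat.

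Dashed and solid \emph{faces} are the orbits of the groups generated by $\theta,p_1$ and by $\theta,p_2$, respectively. A face is thus a cyclic chain of corners linked by $\theta$. Since $f_i$ moves two steps along this chain, the face splits into two cycles of $f_i$, each containing one half-edge from each of its corners.

A gluing is \emph{admissible} if each face contains exactly one marked corner. It then has $2n$ faces, and we put $\chi=\ell(\Pi)-(n+m)+2n$. Equivalently,
\be\label{euler} \ell(\rho)-n-m=\chi-2n-\ell(\pi).\ee
As $\ell(\rho)\le m/2$, only finitely many admissible gluings have a given $\chi$.

\subsection{Maps}

A map is made of disks (vertices) joined by ribbons (edges). As in \cite{novaes}, each vertex carries a sense of rotation, which is part of the data. The marked half-edges keep their labels, and the others are unlabelled.

A gluing describes a face-bicolored map. Take a disk for each cycle of $\Pi$, with the half-edges $a,\widehat a,\Pi(a),\dots$ in order around it. Attach a ribbon for each pair of $\theta$, in the way that matches the colors of the corners. No ribbon is twisted precisely when $\theta$ is oriented. The faces and the Euler characteristic are those of Section 2.1.

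Conversely, a map in $\mathcal{B}$ or $\mathcal{NB}$ can be labelled in $z_\rho$ ways: order the unmarked vertices of each valence, and choose a first dashed corner at each of them. Two labellings giving the same $\theta$ differ by a permutation that commutes with $\theta$ and $p_1$ and fixes the marked half-edges. This permutation is the identity, because every dashed face contains a marked half-edge. Hence \emph{each map corresponds to exactly $z_\rho$ admissible gluings}.

\subsection{Gaussian matrices}

Let $A$ be an $M\times M$ matrix of independent centered Gaussian entries of variance $1/N$, either complex or real. In the real case, $\bar A=A$ and $\bar\partial=\partial$. By Wick's rule, the average $\E$ of a product of $2e$ entries is $N^{-e}$ times the number of ways to divide the factors into pairs of the form $\{A_{kl},\bar A_{kl}\}$, and odd products have average zero. We may take this as the definition of $\E$, with $N$ an indeterminate. Choosing the partner of one factor gives, for any polynomial $H$,
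\be\label{stein} \E[\bar\partial_{kl}H]=N\,\E[A_{kl}H],\qquad \E[\partial_{kl}H]=N\,\E[\bar A_{kl}H].\ee

Put $\kappa=1$ in the complex case and $\kappa=\frac12$ in the real case. Let
\be S=\sum_{q\ge2}S_q,\qquad S_q=\frac\kappa q\,\tr(AA^\dag)^q .\ee
For a polynomial $F$, expanding the exponential defines
\be\label{formal} \langle F\rangle_M=\E\big[Fe^{-NS}\big]=\sum_\rho\frac{(-\kappa N)^{\ell(\rho)}}{z_\rho}\,\E\Big[F\prod_{c}\tr(AA^\dag)^{|c|}\Big],\ee
where $\rho$ runs over complements and $c$ over the cycles of $\rho$. The term $\rho$ has order at least $m-\ell(\rho)\ge m/2$ in $1/N$. So (\ref{formal}) is a formal power series in $1/N$, each order involves finitely many terms, and (\ref{stein}) may be applied termwise to $H=Fe^{-NS}$.

Suppose $F$ is a monomial with all indices at most $n$, and $M\ge n$. Write the traces as sums over indices. A Wick pairing imposes equalities among the indices. These have no solution if they identify two different indices of $F$, and otherwise have $M^f$ solutions, where $f$ is the number of indices left free. Each coefficient of $\langle F\rangle_M$ is therefore a polynomial in $M$. We define $\langle F\rangle_0$ by evaluating these polynomials at $M=0$, and extend by linearity. For $F=1$ and $m>0$ we always have $f>0$, so $\langle1\rangle_0=1$.

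\section{Unitary group}

Throughout, $i,j\le n\le N$, and $F$ is a polynomial in the $A_{kl},\bar A_{kl}$ with $k,l\le n$. Then $D_{ij}F$ is a polynomial in the same variables, and does not depend on the size of the matrix.

\subsection{Integration by parts on the group}

Consider the derivations
\be\label{X} X_{ki}=\sum_l\big(A_{il}\partial_{kl}-\bar A_{kl}\bar\partial_{il}\big).\ee
If $B$ is anti-Hermitian, the derivative of $H(e^{tB}A)$ at $t=0$ is $\sum_{k,r}B_{kr}X_{kr}H$, and its integral vanishes by invariance. Anti-Hermitian matrices span all matrices over $\mathbb{C}$, so $\int X_{ki}H=0$ for every polynomial $H$.

On the group $\sum_kA_{kj}\bar A_{kl}=\delta_{jl}$, and hence $\sum_kA_{kj}X_{ki}F=-D_{ij}F$. Also $\sum_kX_{ki}A_{kj}=NA_{ij}$. Integrating $\sum_kX_{ki}(A_{kj}F)$ therefore gives
\be\label{haar} N\int A_{ij}F=\int D_{ij}F.\ee

\subsection{Integration by parts in the Gaussian model}

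We have
\be\label{grad} \bar\partial_{ij}S_q=\big((AA^\dag)^{q-1}A\big)_{ij},\qquad \partial_{kl}S_q=\big(A^\dag(AA^\dag)^{q-1}\big)_{lk},\ee
so the action of $D_{ij}$ on $S$ telescopes:
\be\label{tele} D_{ij}S=\sum_{q\ge2}\Big((AA^\dag)^{q-1}A-(AA^\dag)^{q}A\Big)_{ij}=(AA^\dag A)_{ij}.\ee
Next, $\sum_{k,l}\partial_{kl}(A_{il}A_{kj})=2MA_{ij}$, so for any $H$
\be D_{ij}H=\bar\partial_{ij}H-\sum_{k,l}\partial_{kl}(A_{il}A_{kj}H)+2MA_{ij}H.\ee
Averaging with (\ref{stein}), we obtain
\be\label{div} \E\big[D_{ij}H+N(AA^\dag A)_{ij}H\big]=(N+2M)\,\E[A_{ij}H].\ee
Take $H=Fe^{-NS}$. By (\ref{tele}), the bracket on the left is $(D_{ij}F)e^{-NS}$. Thus $(N+2M)\langle A_{ij}F\rangle_M=\langle D_{ij}F\rangle_M$ for all $M\ge n$. At each order in $1/N$ this is an identity between polynomials in $M$, so it persists at $M=0$:
\be\label{gauss} N\langle A_{ij}F\rangle_0=\langle D_{ij}F\rangle_0.\ee

\subsection{Iteration}

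Let $\P_r$ be spanned by the monomials with $r$ factors from $A$, $r$ factors from $\bar A$, and all indices at most $n$. Define a linear operator $T$ on the finite-dimensional space $\P=\P_0\oplus\dots\oplus\P_n$ as follows. Put $T1=0$. Write each other monomial, in some fixed way, as $A_{ij}F$, and send it to $D_{ij}F$. By (\ref{haar}) and (\ref{gauss}), both $\phi=\int$ and $\phi=\langle\,\cdot\,\rangle_0$ satisfy
\be\label{fix} \phi(G)=G(0)+N^{-1}\phi(TG),\qquad G\in\P,\ee
where $G(0)$ is the constant term. For the formal series, iteration gives $\langle G\rangle_0=\sum_{k\ge0}N^{-k}(T^kG)(0)$.

For the integral we need convergence. The operator $T$ maps $\P_r$ into $\P_{r-1}\oplus\P_r$ for $r\ge1$, so it is block triangular. Its diagonal block on $\P_r$ sends a monomial to minus a sum of $r-1$ monomials. All eigenvalues of $T$ thus have modulus at most $n-1<N$. The geometric series for $(1-T/N)^{-1}$ converges, and (\ref{fix}) yields
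\be\label{main} \int G=\sum_{k\ge0}\frac{(T^kG)(0)}{N^k}=\langle G\rangle_0,\qquad G\in\P.\ee

For example, let $G=G_{(12)}$ and $G'=|A_{12}A_{21}|^2$. We may take $TG=-G'$, $TG'=|A_{21}|^2-G$ and $T|A_{21}|^2=1$. This gives $\Wg^U_N((2))=-N^{-3}-N^{-5}-\cdots$, as it should.

\subsection{Sums over maps and factorizations}

It remains to write out $\langle G_\pi\rangle_0$. The polynomial averaged in (\ref{formal}) is
\be G_\pi\prod_c\tr(AA^\dag)^{|c|}=\sum\prod_{a=1}^{n+m}A_{i_a,j_a}\,\bar A_{i_{\Pi(a)},j_a},\ee
where $i_a=j_a=a$ for $a\le n$ and the other indices are summed from $1$ to $M$. Attach the two displayed factors to the half-edges $a$ and $\widehat a$. The dashed corner $(a\;\widehat a)$ then carries the index $j_a$, and the solid corner $(\widehat a\;\Pi(a))$ carries $i_{\Pi(a)}$.

A Wick pairing is an oriented gluing, and it requires the index to be constant along each face. Marked corners of one color carry different values, so a face with two of them gives zero. A face with none gives a factor $M$. At $M=0$ exactly the admissible gluings remain, each contributing $N^{-n-m}$. Using (\ref{euler}),
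\be\label{sum} \langle G_\pi\rangle_0=\sum_{\rho,\theta}\frac{(-\kappa N)^{\ell(\rho)}}{z_\rho N^{n+m}}
=\frac{(-\kappa)^{-\ell(\pi)}}{N^{2n+\ell(\pi)}}\sum_{\rho,\theta}N^\chi\,\frac{(-\kappa)^{\ell(\Pi)}}{z_\rho},\ee
where $\theta$ runs over admissible oriented gluings and $\kappa=1$. By (\ref{main}), this series, ordered by powers of $N$, converges to $\Wg^U_N(\alpha)$. Each map of $\mathcal{B}(\alpha,\chi)$ occurs $z_\rho$ times and has $\ell(\Pi)$ vertices. Theorem 1 follows.

For an oriented gluing, $f_2$ and $f_1$ preserve the unhatted symbols. Call their restrictions $\tau_1$ and $\tau_2$, so that $\tau_1\tau_2=\Pi$. Since $\tau_2(a)=\theta(\widehat a)$ can be any permutation, each factorization of $\Pi$ arises exactly once. By Section 2.1, the cycles of $\tau_1$ and $\tau_2$ list the corners of the solid and dashed faces. Admissibility is thus the condition defining $\mathcal{F}(\pi,\chi)$, and (\ref{sum}) is also Theorem 2.

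\section{Orthogonal group}

\subsection{Integration by parts and iteration}

Erase all bars in Section 3, including those in (\ref{D}), and take $\kappa=\frac12$.

The derivation (\ref{X}) now generates rotations of rows $k$ and $i$, and vanishes for $k=i$. So $\int X_{ki}H=0$ on $\O(N+1)$. Orthogonality gives $\sum_kA_{kj}X_{ki}F=-D_{ij}F$ as before. We have $X_{ki}A_{kj}=A_{ij}$ for each of the $N$ values $k\neq i$, and (\ref{haar}) follows. This explains why the expansion in $1/N$ belongs to the group $\O(N+1)$.

In the Gaussian model, differentiating $\tr(AA^T)^q$ produces an extra factor $2$, which $\kappa$ cancels. Thus (\ref{grad}) holds, and the rest of Section 3.2 is unchanged.

In Section 3.3, $\P_r$ is now spanned by the monomials of degree $2r$, and the diagonal block of $T$ produces $2r-1$ monomials. The eigenvalues have modulus at most $2n-1$, so (\ref{main}) holds for $N\ge2n$.

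In our example we now have $TG=-2G-G'$, $TG'=A_{21}^2-2G-G'$ and $TA_{21}^2=1-A_{21}^2$. These give $-N^{-3}+4N^{-4}-13N^{-5}+\cdots$, in agreement with the known value $-1/(N(N+1)(N+3))$.

\subsection{Sums over maps and factorizations}

The real Wick rule allows any two factors to be paired. Hence (\ref{sum}) holds with $\kappa=\frac12$ and with $\theta$ running over all admissible gluings, and it converges to $\Wg^O_{N+1}(\alpha)$. Collecting the $z_\rho$ gluings of each map gives Theorem 3.

Finally, each face splits into two cycles of $f_1$ or of $f_2$, and each of these cycles contains one half-edge from every corner of the face. So $\theta$ is admissible exactly when every such cycle contains exactly one marked half-edge, and (\ref{chiO}) is then its Euler characteristic. The sum (\ref{sum}) is therefore (\ref{T4}), which establishes Theorem 4.

\end{document}
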